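\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathfrak D}
\newcommand{\M}{\mathfrak M}
\newcommand{\cU}{\mathcal U}
\newcommand{\capm}{\mathrm{cap}_m}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Polar sets and recurrence via embeddings]{Polar sets and
recurrence of graphs via embeddings into $\ell^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short common proof of two theorems of Lenz, Puchert and
Schmidt: the paths accumulating at a polar subset of a metric
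boundary form a null set, and recurrence is characterized by
intrinsic metrics with finite balls. The proof uses test functions
for the capacity as coordinates of an embedding into $\ell^2$. A
second choice of coordinates yields the converse of the first theorem
and answers a question on graphs with polar boundary.
\end{abstract}

\maketitle

\section{Introduction}

There are two common ways of saying that a part of the boundary of an
infinite weighted graph is negligible. One asks that the paths leading
there form a \emph{null set}. This is the point of view of Yamasaki
\cite{Yam}, see also \cite{Soa}. The other asks that it be
\emph{polar}, that is, of capacity zero.

Lenz, Puchert and Schmidt connected the two notions. Their central
result says that polar sets in a metric boundary give null sets of
paths \cite[Theorem~3.6]{LPS}. Alongside it they proved that a graph
is recurrent exactly if some intrinsic metric for a finite measure has
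finite balls \cite[Theorem~4.2]{LPS}. Both proofs sum a series in a
Sobolev space to obtain a diverging function $f$, perturb $f$ to make
it injective, and then work with the metric $|f(x)-f(y)|$. The recent
survey \cite{KLS} follows their treatment.

In this note we do not add up the terms of the series. We use them as
the coordinates of a map into $\ell^2$. The energy of the resulting
metric is exactly the sum of the energies of the coordinates, so no
limit has to be taken in a function space. Moreover, each vertex can
be given a coordinate of its own, so nothing has to be perturbed. This
is done in Lemma~\ref{lem:main}. The two theorems are then read off in
full generality, see Theorem~\ref{thm:paths} and
Theorem~\ref{thm:rec}. Their proofs use only this lemma and the
definitions.

The remaining statements are complements, based on a second choice of
coordinates. We obtain the converse of the first theorem, which in
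\cite{LPS} is proved for path metrics on trees and expected to fail in
general, see Proposition~\ref{prop:converse}. We also show that a
polar boundary for an intrinsic metric forces recurrence with no
further geometric hypothesis, see Theorem~\ref{thm:criterion}. This
was left open in \cite{LPS}. As a consequence, the existence theorem
for harmonic functions in \cite{LPS} holds on all transient strongly
resolvable graphs, see Corollary~\ref{cor:harmonic}.

The text is self-contained, and references serve for attribution and
comparison only. Results of \cite{LPS} are numbered as in the arXiv
version.

\section{Preliminaries}

This section fixes the setting, which is that of \cite{LPS}. We write
$s\wedge t=\min\{s,t\}$ and $s_+=\max\{s,0\}$. The norm of $\ell^2$ is
denoted by $|\cdot|$.

\subsection{Graphs and their energy}
Throughout, $G=(X,b)$ is an infinite connected \emph{graph}. That is,
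$X=\{z_1,z_2,\ldots\}$ is countably infinite, and
$b\colon X\times X\to[0,\infty)$ is symmetric, zero on the diagonal
and satisfies $\deg(x)=\sum_y b(x,y)<\infty$. We write $x\sim y$ if
$b(x,y)>0$. A \emph{path} is a finite or infinite sequence with
$x_1\sim x_2\sim\cdots$, repetitions being allowed, and connectedness
means that any two vertices are joined by a path. We do not assume
that $G$ is \emph{locally finite}, so a vertex may have infinitely
many neighbors. A \emph{measure} is a function
$m\colon X\to(0,\infty)$. It is \emph{finite} if it is summable.

Fix $o\in X$. For $f\colon X\to\R$ put
\[
Q(f)=\frac12\sum_{x,y\in X}b(x,y)|f(x)-f(y)|^2,
\]
\[
\norm{f}_o^2=Q(f)+f(o)^2,\qquad
\norm{f}_{Q,m}^2=Q(f)+\sum_{x\in X}m(x)f(x)^2 .
\]
Neither norm increases when $f$ is replaced by $|f|$ or $f\wedge1$.
Applying $b(x,y)|f(x)-f(y)|^2\le Q(f)$ along a path from $o$ shows
that convergence in $\norm{\cdot}_o$ implies pointwise convergence.

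Let $\D(G)=\{f\mid Q(f)<\infty\}$. Since $Q(1_x)=\deg(x)$, this space
contains the space $C_c(X)$ of finitely supported functions, whose
$\norm{\cdot}_o$-closure is denoted by $\D_0(G)$. The graph is
\emph{recurrent} if $1\in\D_0(G)$ and \emph{transient} otherwise.

\subsection{Weights and intrinsic metrics}
Let $w\colon X\times X\to[0,\infty)$ be symmetric. It is an \emph{edge
weight} if $w(x,y)>0$ whenever $x\sim y$. It is \emph{adapted} to $m$
if $\frac12\sum_y b(x,y)w(x,y)^2\le m(x)$ for all $x$. Thus $w$ is
adapted to some finite measure exactly if
\[
\Qt(w)=\frac12\sum_{x,y\in X}b(x,y)w(x,y)^2
\]
is finite. A pseudometric adapted to $m$ is called \emph{intrinsic}
for $m$, and $\M(G)$ is the set of pseudometrics $\sigma$ with
$\Qt(\sigma)<\infty$. Termwise comparison gives
\begin{equation}\label{eq:lip}
Q(f)\le\Qt(w)\quad\text{if } |f(x)-f(y)|\le w(x,y)
\text{ for all } x\sim y .
\end{equation}
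The \emph{length} of a path $\gamma=(x_k)$ is
$L_w(\gamma)=\sum_k w(x_k,x_{k+1})$. The infimum of the lengths of
paths from $x$ to $y$ defines a pseudometric $d_w(x,y)$, which is at
most $w(x,y)$ if $x\sim y$. A set of infinite paths is \emph{null} if
there is an edge weight $w$ with $\Qt(w)<\infty$ for which all of them
have infinite length.

\subsection{Boundaries and capacity}
The \emph{capacity} of $U\subseteq X$ is
\[
\capm(U)=\inf\{\norm{u}_{Q,m}^2\mid u\ge1\text{ on }U\}.
\]
Let $Y$ be a Hausdorff space that contains $X$ as a dense discrete
subspace. For a subset $A$ of $\partial_YX=Y\setminus X$ put
\[
\cU_A=\{O\cap X\mid O\supseteq A\text{ open in }Y\},\qquad
\capm(A)=\inf_{U\in\cU_A}\capm(U).
\]
Two cases will occur. In the first, $Y$ is the completion
$\overline X^\sigma$ for a \emph{discrete metric} $\sigma$, by which
we mean a metric inducing the discrete topology on $X$. The boundary
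is then written $\partial_\sigma X$, and $\Gamma_{A,\sigma}$ is the
set of infinite paths with an accumulation point in $A$.

In the second, $Y$ is compact and is called a
\emph{compactification}. Then $\cU_{\partial_YX}$ consists of the
cofinite subsets of $X$. Indeed, a subset of $X$ is closed in $Y$
exactly if it is compact, that is, finite.

\section{Polar sets in the boundary and null sets of paths}

In this section we prove the lemma on which the note rests and apply
it to paths.

A map $\Phi=(f_1,f_2,\ldots)\colon X\to\ell^2$ induces the
pseudometric $\varrho_\Phi(x,y)=|\Phi(x)-\Phi(y)|$. Interchanging two
sums of nonnegative terms gives
\begin{equation}\label{eq:sum}
\Qt(\varrho_\Phi)=\sum_nQ(f_n).
\end{equation}

\begin{definition}[Divergence]
Let $\cU$ be a family of subsets of $X$. A function $f$
\emph{diverges along} $\cU$ if for each $R\in\R$ we have $f>R$ on some
member of $\cU$.
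\end{definition}

\begin{lemma}[Embedding lemma]\label{lem:main}
Let $\cU$ be a nonempty family of subsets of $X$ that is closed under
finite intersections, and let $m$ be a finite measure. The following
are equivalent.
\begin{enumerate}[(a)]
\item $\inf_{U\in\cU}\capm(U)=0$.
\item For some discrete metric $\varrho\in\M(G)$ the function
$\varrho(o,\cdot)$ diverges along $\cU$.
\item Some $f\in\D(G)$ diverges along $\cU$.
\item There are functions $u_n$ with $\norm{u_n}_o\to0$, each of which
equals $1$ on some member of $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b): Choose $U_n\in\cU$, functions $u_n$ with
$u_n\ge1$ on $U_n$, and numbers $c_n>0$ such that
$\norm{u_n}_{Q,m}^2+\norm{c_n1_{z_n}}_{Q,m}^2\le2^{-n}$. Put
\[
\Phi=(u_1,\,c_11_{z_1},\,u_2,\,c_21_{z_2},\,\ldots).
\]
As $m(x)|\Phi(x)|^2\le1$, this maps $X$ into $\ell^2$, and
$\varrho=\varrho_\Phi$ satisfies $\Qt(\varrho)\le1$ by \eqref{eq:sum}.
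It is a discrete metric because $\varrho(z_n,y)\ge c_n$ for
$y\ne z_n$. On $U_1\cap\dots\cap U_N$ at least $N$ coordinates of
$\Phi$ are $\ge1$, so $\varrho(o,\cdot)\ge\sqrt N-|\Phi(o)|$ there.

(b) $\Rightarrow$ (c): Take $f=\varrho(o,\cdot)$ and use
\eqref{eq:lip}.

(c) $\Rightarrow$ (d): Take $u_n=(f/n)\wedge1$, for which
$\norm{u_n}_o\le\norm{f}_o/n$.

(d) $\Rightarrow$ (a): Passing to $|u_n|\wedge1$ we may assume
$0\le u_n\le1$. We have $Q(u_n)\to0$ and $u_n\to0$ pointwise. As $m$
is finite, dominated convergence gives $\norm{u_n}_{Q,m}\to0$.
\end{proof}

In particular, the condition $\capm(A)=0$ for a subset $A$ of a
boundary is the same for all finite measures $m$. If it holds, we call
$A$ \emph{polar}. The first implication of the lemma already gives
\cite[Theorem~3.6]{LPS}.

\begin{theorem}[Polar sets give null sets of paths]\label{thm:paths}
Let $\sigma$ be a discrete metric and $m$ a finite measure. If
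$A\subseteq\partial_\sigma X$ satisfies $\capm(A)=0$, then
$\Gamma_{A,\sigma}$ is null.
\end{theorem}

\begin{proof}
Take $\varrho$ from Lemma~\ref{lem:main}~(b) for $\cU=\cU_A$. It is an
edge weight with $\Qt(\varrho)<\infty$. A path in $\Gamma_{A,\sigma}$
meets every member of $\cU_A$. Hence it is $\varrho$-unbounded, and by
the triangle inequality its $\varrho$-length is infinite.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item For $\cU=\cU_A$ the equivalence of (a) and (c) is
\cite[Lemma~3.3]{LPS}, and (b) is a variant of
\cite[Corollary~3.4]{LPS}. The idea of combining test functions of
rapidly decreasing norm is taken from there. In the proof of
Theorem~\ref{thm:paths}, the map $\Phi$ replaces the completeness of
the Sobolev space, the lower semicontinuity of $Q$ and the
perturbation result \cite[Proposition~2.6]{LPS}. In the passage from
(c) to (a), division by $n$ replaces the decomposition of $f$ into
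slices and the estimate of their mutual energies.
\item Square sums are a classical device in the theory of extremal
length, see \cite{Fug}. Point separating sequences of coordinates are
used to study intrinsic metrics of Dirichlet forms in \cite{HKT}.
\end{enumerate}
\end{remark}

We turn to the converse. The rest of this section is not needed for
Theorem~\ref{thm:rec}. The coordinates are now distances to finite
sets. This adapts a known method for proving tightness of capacities
in infinite dimensions, see \cite{RS}.

\begin{lemma}[Totally bounded sublevel sets]\label{lem:tight}
For every $\sigma\in\M(G)$ there is $g\in\D(G)$, $g\ge0$, such that
all sets $\{g\le R\}$ are totally bounded for $\sigma$. If
$\sigma=d_w$, then for every infinite set $K$ on which $g$ is bounded
some path of finite $w$-length visits infinitely many points of $K$.
\end{lemma}

\begin{proof}
Let $s_n=\min_{k\le n}\sigma(\cdot,z_k)$. At each vertex this sequence
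decreases and is eventually zero, and
$|s_n(x)-s_n(y)|\le\sigma(x,y)$. So $Q(s_n)\to0$ by dominated
convergence. Choose $n_1<n_2<\cdots$ with $\sum_jQ(s_{n_j})<\infty$
and put
\[
\Phi=(s_{n_1},s_{n_2},\ldots),\qquad g=|\Phi| .
\]
Then $g\in\D(G)$ by \eqref{eq:lip} and \eqref{eq:sum}. Monotonicity
gives $g\ge\sqrt j\,s_{n_j}$. Thus, for every $j$, the set
$\{g\le R\}$ is covered by $n_j$ closed balls of radius $R/\sqrt j$.

If $\sigma=d_w$, total boundedness yields distinct points
$y_1,y_2,\ldots$ of $K$ with $d_w(y_k,y_{k+1})<2^{-k}$. Join $y_k$ to
$y_{k+1}$ by a path of length less than $2^{-k}$ and concatenate.
\end{proof}

\begin{proposition}[Null sets of paths give polar sets]
\label{prop:converse}
Let $\sigma$ be a discrete metric and $A\subseteq\partial_\sigma X$.
If $\Gamma_{A,\sigma}$ is null, then $A$ is polar.
\end{proposition}

\begin{proof}
Let $w$ be an edge weight showing that $\Gamma_{A,\sigma}$ is null,
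and take $g$ from Lemma~\ref{lem:tight} for $d_w\in\M(G)$. Suppose
that $a\in A$ lies in the closure of $\{g\le R\}$ in
$\overline X^\sigma$. Then $a$ is the limit of a sequence of distinct
points of $\{g\le R\}$. Some path of finite $w$-length visits
infinitely many of them and so belongs to $\Gamma_{A,\sigma}$, which
is impossible. Hence the complement of this closure is an open
neighborhood of $A$. So $g$ diverges along $\cU_A$, and
Lemma~\ref{lem:main} applies.
\end{proof}

\section{Recurrence and metrics with finite balls}

In this section we apply Lemma~\ref{lem:main} to the family of
cofinite sets. The outcome is \cite[Theorem~4.2]{LPS}.

\begin{theorem}[Criteria for recurrence]\label{thm:rec}
The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is recurrent.
\item Some $f\in\D(G)$ satisfies $\liminf_{x\to\infty}f(x)=\infty$,
that is, all sets $\{f\le R\}$ are finite.
\item Some discrete metric $\sigma\in\M(G)$ has finite balls.
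\item[(iii)$'$] For some edge weight $w$ adapted to a finite measure,
$d_w$ has finite balls.
\item $\capm(\partial_YX)=0$ for one (every) finite measure $m$ and
one (every) compactification $Y$.
\item For one (every) finite measure $m$ and each $\varepsilon>0$
there is a finite $F\subseteq X$ with
$\capm(X\setminus F)<\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cU$ be the family of cofinite sets in Lemma~\ref{lem:main}. For
any $m$ and $Y$, assertions (iv) and (v) both restate (a). Assertions
(iii) and (ii) restate (b) and (c). Assertion (i) restates (d), since
$u_n=1$ on a cofinite set means $1-u_n\in C_c(X)$.

It remains to include (iii)$'$. It follows from (iii) with $w=\sigma$,
because $d_\sigma\ge\sigma$ by the triangle inequality. It implies
(ii) with $f=d_w(o,\cdot)$, by \eqref{eq:lip}.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item According to \cite{LPS}, a first version of this theorem comes
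from Puchert's master's thesis and appears in \cite{Sch}. In the arXiv
text of \cite{LPS}, (v) is printed with $\capm(X\setminus F)=0$. This
is a misprint, as nonempty subsets of $X$ have positive capacity.
\item Besides completeness and perturbation, the proof in \cite{LPS}
uses a localized energy estimate \cite[Lemma~2.4]{LPS} to return from
(iii) to (i), and an external criterion for a path metric to be
discrete to return from (iii)$'$ to (iii). Neither is needed above.
\end{enumerate}
\end{remark}

Combining the theorem with Lemma~\ref{lem:tight} gives the criterion
of \cite{Yam}. In contrast to \cite[Corollary~4.3]{LPS}, we use
neither local finiteness nor a Hopf--Rinow theorem.

\begin{corollary}[Recurrence via paths]
$G$ is recurrent exactly if its infinite paths form a null set.
\end{corollary}

\begin{proof}
Let $G$ be recurrent and take $\sigma$ as in (iii). An infinite path
of finite $\sigma$-length would stay in a ball, which is finite. It
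would then use some edge infinitely often, which is absurd.

Conversely, let $w$ be an edge weight with $\Qt(w)<\infty$ for which
all infinite paths have infinite length. Then the function $g$ that
Lemma~\ref{lem:tight} provides for $d_w$ is unbounded on every
infinite set. This is (ii).
\end{proof}

In \cite[Theorem~4.5]{LPS}, recurrence is deduced from polarity of the
boundary when $G$ is locally finite or $(X,\sigma)$ is totally
bounded, see also \cite[Corollaries~8.4 and~8.5]{KLS}. The remark
after that theorem asks about general graphs.

\begin{theorem}[Recurrence via the metric boundary]
\label{thm:criterion}
Let $\sigma\in\M(G)$ be a discrete metric. Then $G$ is recurrent if
and only if $\partial_\sigma X$ is polar.
\end{theorem}

\begin{proof}
All cofinite sets belong to $\cU_{\partial_\sigma X}$, so recurrence
implies polarity by (v). Conversely, let $\partial_\sigma X$ be polar.
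By Lemma~\ref{lem:main} some $f\in\D(G)$ diverges along
$\cU_{\partial_\sigma X}$. Take $g$ from Lemma~\ref{lem:tight} and
consider the closure of $\{|f|+g\le R\}$ in $\overline X^\sigma$. By
the choice of $g$ it is compact, and by the choice of $f$ it misses
$\partial_\sigma X$. As a compact subset of $X$ it is finite. Thus
$|f|+g$ satisfies (ii).
\end{proof}

\section{Resolvability and harmonic functions}

In this last section we draw the consequences for the two notions of
resolvability, which come from \cite{BS} and \cite{LPS} respectively.

\begin{definition}[Resolvable and strongly resolvable graphs]
$G$ is \emph{resolvable} if it has an edge weight $w$ with
$\Qt(w)<\infty$ such that, for each boundary point of the
$d_w$-completion, the paths converging to that point form a null set.
It is \emph{strongly resolvable} if it has a discrete metric
$\sigma\in\M(G)$ for which each point of $\partial_\sigma X$ is polar.
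\end{definition}

The second property implies the first \cite[Proposition~5.3]{LPS}. On
locally finite graphs they coincide.

\begin{proposition}
A locally finite resolvable graph is strongly resolvable.
\end{proposition}

\begin{proof}
Take $w$ as in the definition. Then $\sigma=d_w\in\M(G)$ is a discrete
metric, since $\sigma(x,y)\ge\min_{z\sim x}w(x,z)>0$ for $y\ne x$. Let
$a\in\partial_\sigma X$, and let $w'$ be an edge weight showing that
the paths converging to $a$ form a null set. A path in
$\Gamma_{\{a\},\sigma}$ of finite $w$-length is a Cauchy sequence and
so converges to $a$. Hence $w+w'$ shows that $\Gamma_{\{a\},\sigma}$
is null, and Proposition~\ref{prop:converse} applies.
\end{proof}

A bounded function $h$ is \emph{harmonic} if
$\sum_yb(x,y)(h(x)-h(y))=0$ for all $x\in X$. We need the existence
part of the Royden decomposition, see \cite{Soa}, and include the
standard proof.

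\begin{lemma}[Harmonic part]\label{lem:royden}
For $f\in\D(G)$ with $0\le f\le1$ there is a harmonic $h\in\D(G)$ with
$0\le h\le1$ and $f-h\in\D_0(G)$.
\end{lemma}

\begin{proof}
Let $q$ be the infimum of $Q$ on $f+C_c(X)$ and let $(h_n)$ be a
minimizing sequence. Truncation to $[0,1]$ preserves $f+C_c(X)$ and
does not increase $Q$. So we may assume $0\le h_n\le1$ and, passing to
a subsequence, $h_n\to h$ pointwise. The parallelogram law gives
$Q(h_n-h_k)\le2Q(h_n)+2Q(h_k)-4q$, whence $\norm{h_n-h}_o\to0$ by
Fatou's lemma. Therefore $f-h\in\D_0(G)$ and $Q(h+t1_x)\ge q=Q(h)$ for
all $t\in\R$ and $x\in X$. Differentiating at $t=0$ shows that $h$ is
harmonic.
\end{proof}

The next statement corresponds to \cite[Theorem~5.7]{LPS}. We keep the
strategy used there, but condition (d) of Lemma~\ref{lem:main} spares
us the approximation in the Sobolev space.

\begin{theorem}[Harmonic functions from the boundary]
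\label{thm:harmonic}
Let $\sigma\in\M(G)$ be a discrete metric. Let $S$ consist of those
$a\in\partial_\sigma X$ for which $O\cap\partial_\sigma X$ is
non-polar for every open $O\ni a$. If $S$ contains $n$ distinct
points, then $\D(G)$ contains $n$ linearly independent bounded
harmonic functions.
\end{theorem}

\begin{proof}
Let $a_1,\ldots,a_n\in S$ have mutual distances at least $\delta>0$.
The functions $f_i=(1-\sigma(\cdot,a_i)/\delta)_+$ are continuous on
$\overline X^\sigma$ and have finite energy by \eqref{eq:lip}. Let
$h_i$ be harmonic parts as in Lemma~\ref{lem:royden}.

Suppose that $\sum_it_ih_i=0$ is a nontrivial relation, scaled so that
$t_j=2$ for some $j$. Then $f=\sum_it_if_i$ lies in $\D_0(G)$, and
$O=\{f>1\}$ is an open neighborhood of $a_j$. Choose
$\varphi_k\in C_c(X)$ with $\norm{f-\varphi_k}_o\to0$. The functions
$(f-\varphi_k)\wedge1$ tend to zero in $\norm{\cdot}_o$ and equal $1$
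on $(O\setminus\operatorname{supp}\varphi_k)\cap X$. So
$O\cap\partial_\sigma X$ is polar by Lemma~\ref{lem:main}, contrary to
$a_j\in S$.
\end{proof}

We conclude by removing the additional hypotheses from
\cite[Corollaries~5.8 and~5.9]{LPS}. The covering argument is that of
\cite{BS,LPS}, and the new input is Theorem~\ref{thm:criterion}.

\begin{corollary}\label{cor:harmonic}
On every transient strongly resolvable graph there are infinitely many
linearly independent bounded harmonic functions of finite energy.
\end{corollary}

\begin{proof}
Take $\sigma$ from the definition of strong resolvability and fix a
finite measure $m$. A countable union of polar sets $A_k$ is polar.
Indeed, given $\varepsilon>0$, choose functions $u_k$ with $u_k\ge1$
on a member of $\cU_{A_k}$ and
$\sum_k\norm{u_k}_{Q,m}^2<\varepsilon$. Then $u=|(u_1,u_2,\ldots)|$ is
at least $1$ on a member of $\cU_{\bigcup_kA_k}$, and
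$\norm{u}_{Q,m}^2<\varepsilon$ by \eqref{eq:lip} and \eqref{eq:sum}.

The set $\partial_\sigma X\setminus S$ is covered by relatively open
polar sets. Countably many of them suffice, because
$\overline X^\sigma$ is a separable metric space. If $S$ were finite,
$\partial_\sigma X$ would therefore be polar, and $G$ would be
recurrent by Theorem~\ref{thm:criterion}. So $S$ is infinite and
Theorem~\ref{thm:harmonic} applies for every $n$.
\end{proof}

\end{document}
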